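\documentclass[aps,pra,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\one}{\mathbf{1}}
\begin{document}

\title{Sharing the determinant degree of entanglement among qudits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The determinant of the Bloch matrix gives the degree of entanglement of a pure
pair. We find exactly which values it can take on two overlapping pairs of
qudits, for arbitrary mixed states and in every dimension. We also obtain its
largest value on $N$-extendible states, and prove the four-qubit volume
monogamy conjecture of Cheng, Milne, Hall and Wiseman.
\end{abstract}
\maketitle

\section{Introduction}

Entanglement shows itself in the correlations between local observables, and
the Bloch representation collects these correlations in one real matrix. For a
qudit of dimension $d\ge2$, put $m=d^2-1$. Choose Hermitian matrices
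$\lambda_0=\one,\lambda_1,\dots,\lambda_m$ with
$\tr\lambda_\mu\lambda_\nu=d\,\delta_{\mu\nu}$, taking the Pauli matrices when
$d=2$. Any state of two qudits has the form
\begin{equation}
\rho_{AB}=\frac1{d^2}\sum_{\mu,\nu=0}^m
\alpha_{\mu\nu}\,\lambda_\mu\otimes\lambda_\nu,
\qquad
\hat\alpha=\begin{pmatrix}1&\mathbf v^T\\ \mathbf u&\hat\beta\end{pmatrix},
\end{equation}
where $\mathbf u$ and $\mathbf v$ are the Bloch vectors of the reduced states
$\rho_A$ and $\rho_B$, and $\hat\beta$ is the correlation matrix. We shall study
\begin{equation}
P_{AB}=|\det\hat\alpha|^{1/d^2},\qquad
G_A=d\,(\det\rho_A)^{1/d},\qquad
\eta_B=\left(\frac{P_{AB}}{G_A}\right)^{d^2/m}.
\label{defs}
\end{equation}
If $\rho_A$ is singular, the rows of $\hat\alpha$ are dependent and $P_{AB}=0$.
We therefore take $\rho_A$ invertible whenever $\eta$ appears.

Chen, Fu, Ungar and Zhao \cite{Chen} showed that two qubits in a pure state
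satisfy $(-\det\hat\alpha)^{1/4}=\sqrt{1-|\mathbf u|^2}$, which is the
concurrence \cite{Wootters}. In the present notation this says $P_{AB}=G_A$, or
$\eta_B=1$. They proposed extending the determinant to higher dimensions and to
mixed states. For pure qudits the extension is immediate. The singular values
of $\hat\alpha/d$ are the products of two Schmidt coefficients (see, e.g.,
Ref.~\cite{Peled}), so $P_{AB}=G_A$ is Gour's $G$-concurrence \cite{Gour}. For
a mixed pair $\eta_B$ drops below one, and $A$ may also be correlated with
further parties. The identity must then give way to a sharing law, in the spirit
of Coffman, Kundu and Wootters \cite{CKW}.

Such laws have been studied for qubits, where $\eta_B^3$ is the normalized
volume of the ellipsoid of states to which $A$ can steer $B$ \cite{Jevtic}.
Milne {\it et al.} \cite{Milne} showed that $P_{AB}$ bounds the concurrence from
above, and that $\eta_B^{3/2}+\eta_C^{3/2}\le1$ for pure three-qubit states.
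Cheng, Milne, Hall and Wiseman \cite{Cheng} found that the latter relation fails
for mixed states, and proved instead
\begin{equation}
\eta_B^2+\eta_C^2\le1 .
\label{old}
\end{equation}
They deduced $\sum_r\eta_r^2\le N/2$ for $N\ge2$ partners. They also proved
$\eta_B^2+\eta_C^2+\eta_D^2\le1$ for pure four-qubit states and conjectured it
for mixed ones. Relation (\ref{old}) is still the one used in recent work
\cite{An}. The report of its experimental test \cite{Zhang} asks for extensions
to more parties and to higher dimensions.

Optimal sharing laws for qudits are known for another quantity, the overlap with
a maximally entangled state. They come from the theory of universal cloning
\cite{Cerf,Werner,Kay}. For qubits one can pass from the determinant to this
overlap, since every orthogonal transformation of the Bloch vector is induced,
up to a sign, by a unitary. For $d\ge3$ this is no longer possible, as
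Example~2 below shows.

Here we give the exact sharing law for the determinant of two overlapping pairs,
for all states and all $d$. We also treat any number of partners and settle the
four-qubit conjecture. Section~II contains the theorems and their proofs,
Sec.~III works through four examples, and Sec.~IV discusses consequences and
what remains open.

\section{Formalism}

Along with $\eta_B$ we use $\tau_B=\|\hat\beta\|_1/m$, the mean singular value
of the correlation matrix. Separable states have $\tau_B\le1/(d+1)$
\cite{Vicente}. Throughout, $c=1/d$.

\medskip\noindent
{\bf Theorem 1:} Fix $d\ge2$ and an invertible qudit state $\rho_A$.

(a) Every two-qudit state with marginal $\rho_A$ has $\eta_B\le1$, with equality
if and only if it is pure.

(b) A point $(\eta_B,\eta_C)\in[0,1]^2$ comes from a three-qudit state
$\rho_{ABC}$ with marginal $\rho_A$ if and only if
\begin{equation}
\eta_B+\eta_C\le1+\frac2d\sqrt{(1-\eta_B)(1-\eta_C)} .
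\label{main}
\end{equation}
The pair $(\tau_B,\tau_C)$ of every three-qudit state obeys the same inequality.

(c) If equality holds in Eq.~(\ref{main}) and $0<\eta_B,\eta_C<1$, then
$\rho_{ABC}$ is determined by $\rho_A,\eta_B,\eta_C$ up to local unitaries on
$B$ and $C$.

\medskip
Part (a) is elementary, and is known for qubits \cite{Chen,Jevtic}. The main
content lies in (b) and (c).

\medskip\noindent
{\bf Proof:} {\it Step 1: reduction to the trace norm.} As in the qubit
literature \cite{Jevtic,Milne}, we pass to the canonical state
$\tilde\rho=K\rho K$, where $K=(d\rho_A)^{-1/2}$ acts on $A$. This multiplies
$\hat\alpha$ by the matrix of the map $Z\mapsto KZK$. The eigenvalues of that
map are the products of two eigenvalues of $K$, so its determinant is
$(\det K)^{2d}=G_A^{-d^2}$. The canonical state has $\tilde{\mathbf u}=0$, and
hence $\det\tilde\alpha=\det\tilde\beta$. Comparing the geometric and arithmetic
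means of the singular values gives
\begin{equation}
\eta_B=|\det\tilde\beta|^{1/m}\le\tau_B(\tilde\rho).
\label{amgm}
\end{equation}
The same filter serves for all partners of $A$.

In the same way,
$d^2\tr\tilde\rho_{AB}^2=\sum_{\mu\nu}\tilde\alpha_{\mu\nu}^2\ge1+m\eta_B^2$.
Thus $\eta_B\le1$, and equality forces $\tilde\rho_{AB}$, hence $\rho_{AB}$, to
be pure. Conversely, a pure canonical state is maximally entangled, and its
correlation matrix is orthogonal. This proves (a).

The left side of Eq.~(\ref{main}) increases with both variables and the right
side decreases. By Eq.~(\ref{amgm}), necessity in (b) will therefore follow once
the inequality is proved for $(\tau_B,\tau_C)$.

{\it Step 2: four isometries.} By the polar decomposition there is a real
orthogonal matrix $O$ such that $\gamma_i=\sum_{j=1}^mO_{ij}\lambda_j$ satisfy
\begin{equation}
\sum_{i=1}^m\langle\lambda_i\otimes\gamma_i\rangle=\|\hat\beta\|_1=m\tau_B .
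\label{polar}
\end{equation}
The $\gamma_i$ need not multiply like the $\lambda_i$. With $\gamma_0=\one$,
however, they obey the same completeness relations,
\begin{equation}
\sum_{\mu=0}^m\gamma_\mu Z\gamma_\mu=d\,(\tr Z)\one,\qquad
\sum_{\mu=0}^m\gamma_\mu\otimes\gamma_\mu=dF,
\label{complete}
\end{equation}
where $F$ is the swap. In particular $\sum_{i=1}^m\gamma_i^2=m$. The Hermitian
operator $x=c^2\sum_\mu\lambda_\mu\otimes\gamma_\mu$ on $AB$ then satisfies
\begin{equation}
\tr_Ax=\tr_Ax^2=c\one,\qquad
\langle x\rangle=1-(1-c^2)(1-\tau_B).
\label{xprop}
\end{equation}
Define $y$ on $AC$ in the same way, with its own orthogonal matrix. Neither $x$
nor $y$ is positive in general.

Write $x=\sum_{kl}|k\rangle\langle l|\otimes x_{kl}$, and likewise for $y$. The
blocks of $x$ commute with those of $y$, because they act on different parties.
For a vector $\psi=\sum_k|k\rangle\otimes\psi_k$ of $ABC$, define four vectors
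of $(\mathbb C^d)^{\otimes3}\otimes\mathcal H_{BC}$ by their components
\begin{equation}
\begin{aligned}
(X\psi)_{kln}&=\sqrt d\,x_{kl}\psi_n, &\qquad
(I\psi)_{kln}&=\sqrt c\,\delta_{nl}\psi_k,\\
(Y\psi)_{kln}&=\sqrt d\,y_{nl}\psi_k, &
(J\psi)_{kln}&=\sqrt c\,\delta_{kl}\psi_n .
\end{aligned}
\end{equation}
All four maps are isometries; for instance $X^\dagger X=d\tr_Ax^2=1$.
Contracting indices and using Eq.~(\ref{xprop}), we find
\begin{equation}
I^\dagger X=x,\qquad J^\dagger Y=y,\qquad Y^\dagger X=d\,xy,\qquad
J^\dagger X=I^\dagger Y=I^\dagger J=c .
\label{gram}
\end{equation}
Commutativity enters in the third relation:
\[
\langle Y\phi|X\psi\rangle=d\sum_{kln}\langle\phi_k|y_{ln}x_{kl}|\psi_n\rangle
=d\sum_{kln}\langle\phi_k|x_{kl}y_{ln}|\psi_n\rangle
=d\langle\phi|xy|\psi\rangle .
\]
It follows that $\|x\|\le1$, $\|y\|\le1$ and $\|xy\|\le c$. In particular
$\tau_B,\tau_C\le1$.

{\it Step 3: an operator inequality.} Take any $a,b>0$ with
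\begin{equation}
a^2+b^2+2cab=1,
\label{ab}
\end{equation}
and set
\begin{equation}
p=\frac a{a+cb},\qquad q=\frac b{b+ca},\qquad M=px+qy .
\end{equation}
Note that $0<p,q<1$ and $(1-p)(1-q)=c^2pq$. We claim that $M\le1$.

We first bound the squares, using a block-matrix estimate of the kind employed
in Refs.~\cite{Kittaneh,TFKW}. For the row $R=(\sqrt p\,x,\sqrt q\,y)$,
\begin{equation}
\|px^2+qy^2\|=\|R^\dagger R\|\le
\left\|\begin{pmatrix}p\|x\|^2&c\sqrt{pq}\\
c\sqrt{pq}&q\|y\|^2\end{pmatrix}\right\|\le1 .
\label{squares}
\end{equation}
The last inequality is strict unless $\|x\|=\|y\|=1$.

To pass from the squares to $M$, put $g_1=X-pIx$ and $g_2=Y-qJy$.
Equation~(\ref{gram}) gives
\begin{equation}
\begin{gathered}
g_1^\dagger g_1=1-p(2-p)x^2,\qquad g_2^\dagger g_2=1-q(2-q)y^2,\\
g_1^\dagger g_2+g_2^\dagger g_1=(d+cpq)(xy+yx)-2cM .
\end{gathered}
\end{equation}
Here $pq(xy+yx)=M^2-p^2x^2-q^2y^2$. From Eq.~(\ref{ab}) we have
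\[
\frac{ab(d+cpq)}{pq}=d(a+cb)(b+ca)+cab=1+dab .
\]
We also have $1+dab+a^2=(a+cb)(2a+db)$ and its analogue for $b$, so that
\[
(1+dab)p-a^2(2-p)=dab=(1+dab)q-b^2(2-q).
\]
For $g=ag_1-bg_2$ these relations yield
\[
g^\dagger g=a^2+b^2+2cab\,M-(1+dab)M^2+dab\,(px^2+qy^2),
\]
which rearranges to
\begin{equation}
(1-M)\bigl[(1+dab)(1+M)-2cab\bigr]=g^\dagger g+dab\,(1-px^2-qy^2).
\label{key}
\end{equation}
The right side is positive semidefinite by Eq.~(\ref{squares}). The left side
would be negative on an eigenvector of $M$ with eigenvalue above one. Hence
$M\le1$.

{\it Step 4: necessity.} Put $\xi_B=\sqrt{1-\tau_B}$ and
$\xi_C=\sqrt{1-\tau_C}$. The desired inequality reads
\begin{equation}
\xi_B^2+\xi_C^2+2c\,\xi_B\xi_C\ge1 .
\label{xi}
\end{equation}
If it failed, some $b>\xi_B$ and $a>\xi_C$ would satisfy Eq.~(\ref{ab}). By
Eq.~(\ref{xprop}) we would then have
$\langle x\rangle>1-(1-c^2)b^2=(a+cb)^2$, and similarly
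$\langle y\rangle>(b+ca)^2$. This gives
$\langle M\rangle>a(a+cb)+b(b+ca)=1$, contradicting Step~3.

{\it Step 5: sufficiency.} Let $|\Phi\rangle=\sqrt c\sum_k|kk\rangle$. For
$a,b\ge0$ satisfying Eq.~(\ref{ab}), consider the state of Cerf's asymmetric
cloner \cite{Cerf},
\begin{equation}
|\Psi\rangle=a|\Phi\rangle_{AB}|\Phi\rangle_{CE}
+b|\Phi\rangle_{AC}|\Phi\rangle_{BE}.
\label{cerf}
\end{equation}
Its marginal on $AB$ is $(1-b^2)|\Phi\rangle\langle\Phi|+b^2c^2\one$. Thus it
has $\eta_B=1-b^2$, and likewise $\eta_C=1-a^2$. Given a point satisfying
Eq.~(\ref{main}), choose $(b,a)$ proportional to
$(\sqrt{1-\eta_B},\sqrt{1-\eta_C})$. By the form (\ref{xi}) of the inequality,
the constant of proportionality is at most one. The values $1-b^2$ and $1-a^2$
are therefore at least the prescribed ones, and depolarizing $B$ and $C$ lowers
them as required. Finally, the filter $(d\rho_A)^{1/2}$ produces the marginal
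$\rho_A$ without changing $\eta_B$ or $\eta_C$. This proves (b).

{\it Step 6: equality.} In the situation of (c), the numbers
$b=\sqrt{1-\eta_B}$ and $a=\sqrt{1-\eta_C}$ are positive and satisfy
Eq.~(\ref{ab}). Construct $x$ and $y$ for the canonical state.
Equations~(\ref{amgm}) and (\ref{xprop}) give $\langle M\rangle\ge1$, so
$\tilde\rho$ is supported on the eigenspace $M=1$. Equation~(\ref{key}) then
gives $\langle px^2+qy^2\rangle=1$, whence $\|x\|=\|y\|=1$.

On $AB$ we have $\tr x=\tr x^2=1$, so $x$ is a projector of rank one. It is
maximally entangled because $\tr_Ax=c\one$, and the same holds for $y$. After
unitaries on $B$ and $C$, both project onto $|\Phi\rangle$. The range of $M$
then consists of the vectors $\Phi_{AB}\phi_C+\Phi_{AC}\phi'_B$, on which $M$
acts by $(\phi,\phi')\mapsto(p(\phi+c\phi'),\,q(\phi'+c\phi))$. The eigenspace
$M=1$ is thus the image of the isometry
$\phi\mapsto a\,\Phi_{AB}\phi_C+b\,\Phi_{AC}\phi_B$.

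This isometry sends a qudit state $\omega$ to a state whose marginal on $A$ is
$c(a^2+b^2)\one+2cab\,\omega^T$. That marginal equals $c\one$ only for
$\omega=c\one$. Hence $\tilde\rho=\tr_E|\Psi\rangle\langle\Psi|$, which proves
(c). \hfill$\Box$

\medskip
Next let $A$ have $N$ partners $B_1,\dots,B_N$. We write $\hat\beta_r$, $\eta_r$
and $\tau_r$ for the quantities of the pair $AB_r$.

\medskip\noindent
{\bf Theorem 2:} Every state of $N+1$ qudits satisfies
\begin{equation}
\sum_{r=1}^N\eta_r\le\frac{L_N}{d+1},\qquad
L_N=\frac{N+d+\sqrt{(N+d)^2+4Nd}}2 .
\label{general}
\end{equation}
If all the states $\rho_{AB_r}$ coincide, or if $N\le2$, or if $d=2$, then
\begin{equation}
\sum_{r=1}^N\eta_r\le\frac{N+d}{d+1}.
\label{sharp}
\end{equation}
Both statements also hold with $\tau_r$ in place of $\eta_r$. For all $d$, $N$
and invertible $\rho_A$, equality in Eq.~(\ref{sharp}) is attained with
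coinciding pairs.

\medskip\noindent
{\bf Proof:} By Eq.~(\ref{amgm}) it suffices to bound the $\tau_r$. Choose
$O_r$ and $\gamma_i^{(r)}$ on $B_r$ as in Eq.~(\ref{polar}), and put
\[
t=\sum_r\|\hat\beta_r\|_1,\qquad
L=\frac t{d-1}=(d+1)\sum_r\tau_r,\qquad
S_i=\sum_r\gamma_i^{(r)}\quad(1\le i\le m).
\]
Let $S_0=L\one$ and $Z=\sum_\mu\lambda_\mu\otimes S_\mu$. Then
$\langle Z\rangle=L+t=dL$. For every vector $\psi$,
\[
0\le\frac12\sum_{kln}\|Z_{kl}\psi_n-Z_{nl}\psi_k\|^2
=\langle\psi|\Bigl(d\sum_\mu S_\mu^2
-\sum_{\mu\nu}\lambda_\mu\lambda_\nu\otimes S_\nu S_\mu\Bigr)|\psi\rangle .
\]
(This is the complete positivity of the Werner--Holevo map \cite{WH}.) The last
sum differs from $Z^2$ only in the order of $S_\mu$ and $S_\nu$. Operators on
different partners commute, so
\begin{equation}
Z^2\le d\sum_\mu S_\mu^2+\sum_rQ_r,\qquad
Q_r=\frac12\sum_{i,j=1}^m[\lambda_i,\lambda_j]\otimes
[\gamma^{(r)}_i,\gamma^{(r)}_j].
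\label{Z}
\end{equation}

To bound $Q_r$, write $[\lambda_i,\lambda_j]=\mathrm i\sum_hf_{ijh}\lambda_h$,
with $f$ real and totally antisymmetric. Regard $f$ as an $m^2\times m$ matrix
with rows $(i,j)$. Completeness gives
\[
\sum_i[\lambda_i,[\lambda_i,\lambda_h]]=2m\lambda_h+2\lambda_h=2d^2\lambda_h,
\]
which says that $f^Tf=2d^2\one$. The structure constants $f_r$ of the
$\gamma_i^{(r)}$ satisfy the same identity, so $\|f_r^Tf\|\le2d^2$. Therefore
\begin{equation}
\langle Q_r\rangle=-\tfrac12\tr\bigl(f_r^Tf\,\hat\beta_rO_r^T\bigr)
\le d^2\|\hat\beta_r\|_1 .
\end{equation}

Put $\Gamma=\sum_{r\ne s}\sum_{i=1}^m\langle\gamma_i^{(r)}\gamma_i^{(s)}\rangle$,
summed over ordered pairs. Since $\langle Z\rangle^2\le\langle Z^2\rangle$,
Eq.~(\ref{Z}) gives $d^2L^2\le d(L^2+Nm+\Gamma)+d^2(d-1)L$. That is,
\begin{equation}
L(L-d)\le N(d+1)+\frac\Gamma{d-1}.
\label{master}
\end{equation}

We prove $L\le L_N$ by induction, the case $N=0$ being trivial. Apply the
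induction hypothesis to each $B_r$ with its $N-1$ partners $B_s$. Since
$\sum_i\langle\gamma_i^{(r)}\gamma_i^{(s)}\rangle$ is at most the trace norm of
the correlation matrix of $B_rB_s$, we get $\Gamma\le N(d-1)L_{N-1}$. The
derivative of $L_N$ with respect to $N$ is at least one, so
$L_{N-1}+1\le L_N$. Hence
\[
L(L-d)\le N(d+L_N)=L_N(L_N-d).
\]
As $L_N\ge d$, this proves Eq.~(\ref{general}).

If the pairs coincide, all $O_r$ can be taken equal. Then
Eq.~(\ref{complete}) gives $\sum_i\gamma_i^{(r)}\gamma_i^{(s)}=dF-1\le d-1$.
Equation~(\ref{master}) becomes $L(L-d)\le N(N+d)$, so $L\le N+d$. This also
covers $N=1$. For $N=2$, Eq.~(\ref{sharp}) follows from Theorem~1 and
$2\sqrt{(1-\tau_1)(1-\tau_2)}\le2-\tau_1-\tau_2$.

For $d=2$ we have $L=t$, and each $O_r$ is a rotation up to a sign. After
unitaries on the partners we may assume $\gamma_i^{(r)}=\pm\sigma_i$, with a
sign depending only on $r$. A partner with the plus sign contributes
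$\langle\vec\sigma^A\cdot\vec\sigma^{B_r}\rangle\le1$ to $t$. The remaining $N'$
partners have equal $O_r$, so together they contribute at most $N'+2$. Thus
$L\le N+2$.

Finally, each output of Werner's $1\to N$ cloner is the input with its Bloch
vector shrunk by the factor $(N+d)/[N(d+1)]$ \cite{Werner}. Applying this cloner
to one half of $|\Phi\rangle$, and the filter $(d\rho_A)^{1/2}$ to the other,
attains Eq.~(\ref{sharp}). \hfill$\Box$

\medskip
A state $\rho_{AB}$ that occurs as $N$ coinciding pairs is called
$N$-extendible. Theorem~2 gives the largest determinant of such a state with
marginal $\rho_A$:
\begin{equation}
\max|\det\hat\alpha|=G_A^{d^2}\left[\frac{N+d}{N(d+1)}\right]^{d^2-1}.
\label{ext}
\end{equation}
For extensions supported on the symmetric subspace of the partners, this bound
can also be deduced from the separable approximation of Navascu\'es, Owari and
Plenio \cite{NOP} together with Ref.~\cite{Vicente}. Theorem~2 needs no such
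assumption.

The last theorem is the conjecture of Ref.~\cite{Cheng}.

\medskip\noindent
{\bf Theorem 3:} Every state of four qubits, pure or mixed, satisfies
\begin{equation}
\eta_1^2+\eta_2^2+\eta_3^2\le1 .
\label{four}
\end{equation}

\noindent
{\bf Proof:} Pass to the canonical state and rotate the partners as in the
preceding proof. Then $\eta_r\le|z_r|$, where
$z_r=\frac13\langle\vec\sigma^A\cdot\vec\sigma^{B_r}\rangle$. We show that
$\sum_rz_r^2\le1$ in every state. The three observables commute with all
components of the total spin. By Schur's lemma, $(z_1,z_2,z_3)$ is a convex
combination of its values on highest-weight vectors of total spin $2$, $1$ and
$0$. It is enough to consider these vectors.

For spin $2$, each $z_r$ equals $1/3$.

A highest-weight vector of spin $1$ has exactly one flipped qubit. Let $w_0$ and
$w_r$ be the probabilities that the flip is on $A$ and on $B_r$. The $\sigma_1$
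and $\sigma_2$ correlations of $AB_r$ have modulus at most $2\sqrt{w_0w_r}$, and
the $\sigma_3$ correlation is $1-2w_0-2w_r$. Using the Cauchy--Schwarz
inequality and $w_1+w_2+w_3=1-w_0$, we obtain
\[
3\sum_{r=1}^3z_r^2\le\sum_{r=1}^3\bigl[8w_0w_r+(1-2w_0-2w_r)^2\bigr]
=3-4(1-w_0)^2+4\sum_{r=1}^3w_r^2\le3 .
\]

On the subspace of spin $0$ we have
$\sum_r\vec\sigma^A\cdot\vec\sigma^{B_r}=-3$. The swaps
$F_r=(1+\vec\sigma^A\cdot\vec\sigma^{B_r})/2$ preserve this subspace and sum to
zero on it. Since $F_r^2=1$, it follows that $F_rF_s+F_sF_r=-1$ there for
$r\ne s$. The numbers $e_r=\langle F_r\rangle$ also sum to zero, so
\[
\Bigl(\sum_re_r^2\Bigr)^2\le\Bigl\langle\Bigl(\sum_re_rF_r\Bigr)^2\Bigr\rangle
=\sum_re_r^2-\sum_{r<s}e_re_s=\frac32\sum_re_r^2 .
\]
With $z_r=(2e_r-1)/3$ we conclude that
$\sum_rz_r^2=(3+4\sum_re_r^2)/9\le1$. \hfill$\Box$

\section{Examples}

{\it Example 1.} For three qubits, Eq.~(\ref{main}) is equivalent to
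\begin{equation}
\eta_B^2+\eta_C^2\le1-(1-\eta_B)(1-\eta_C).
\end{equation}
The bound (\ref{old}) is therefore attained only at $(1,0)$ and $(0,1)$. It
allows two equal ellipsoids of normalized volume $2^{-3/2}\approx0.354$, whereas
the true maximum is $8/27\approx0.296$. The maximum is reached by the equal
mixture of the spin-$1/2$ doublet in which $B$ and $C$ form a triplet, for which
$\hat\beta=-\frac23\one$ on both pairs. This is the mixed state tested in
Ref.~\cite{Zhang}. Theorem~1 shows that it is extremal, and unique up to a
filter on $A$ and unitaries on $B$ and $C$.

\medskip
{\it Example 2.} In the totally antisymmetric state of three qutrits, each pair
is in the state $(\one-F)/6$ and has $\hat\beta=-\frac12\one$. Thus
$\eta_B=\eta_C=1/2$, below the maximum $5/8$ allowed for equal values.

On the other hand, $\rho_{AB}\le\one\otimes\rho_B$, and every channel on $B$
preserves this relation. The overlap with $|\Phi\rangle$ can therefore never be
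raised above $1/3$ by processing $B$. A mixture of $|\Phi\rangle$ with white
noise having that overlap has only $\eta=1/4$. So for $d=3$ the partners cannot
convert a large determinant into an equally good clone, and Theorem~1 cannot be
obtained in that way from the cloning bounds.

\medskip
{\it Example 3.} Take five qubits. Couple $B_1B_2B_3$ to spin $3/2$ and $AB_4$
to spin $1$, and take the equal mixture of the doublet of total spin $1/2$. The
state is rotation invariant, so $\mathbf u=0$ and $\hat\beta_r=z_r\one$.

The triplet gives $z_4=1/3$. The scalar product of the two composite spins is
$\frac12(\frac34-2-\frac{15}4)=-\frac52$, and it is shared equally among six
pairs of qubits. Hence $z_1=z_2=z_3=-5/9$, and
\begin{equation}
\sum_{r=1}^4\eta_r^2=3\cdot\frac{25}{81}+\frac19=\frac{28}{27}>1 .
\end{equation}
Theorem~3 therefore does not extend to five or more qubits.

\medskip
{\it Example 4.} Consider the two-qutrit state
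$\rho_{AB}=\frac16\sum_{k=1}^3|\psi_k\rangle\langle\psi_k|$, where
\[
|\psi_1\rangle=|31\rangle-\tfrac1{\sqrt2}|22\rangle,\qquad
|\psi_2\rangle=|11\rangle+|23\rangle+|32\rangle,\qquad
|\psi_3\rangle=|33\rangle+\tfrac1{\sqrt2}|12\rangle .
\]
The diagonal blocks of $6\rho_{AB}$ with respect to $A$ are
$\mathrm{diag}(1,\frac12,0)$, $\mathrm{diag}(0,\frac12,1)$ and $\one$. The first
two add up to the third, so the rows of $\hat\alpha$ are dependent and
$P_{AB}=0$.

The $G$-concurrence of $\rho_{AB}$ is the minimum of
$\sum_s3|\det D_s|^{2/3}$ over decompositions into unnormalized vectors with
coefficient matrices $D_s$ \cite{Gour}. Every such vector has the form
$6^{-1/2}\sum_k\zeta_{sk}|\psi_k\rangle$, with $\sum_s|\zeta_{s2}|^2=1$. Direct
expansion gives $\det D_s=-6^{-3/2}\zeta_{s2}^3$, so every decomposition has the
value $1/2$. The qubit inequality between the concurrence and $P_{AB}$
\cite{Milne} thus fails for the $G$-concurrence of qutrits.

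\section{Conclusion and Discussion}

The pure-state identity of Ref.~\cite{Chen} is the end point $\eta_B=1$ of the
exact trade-off (\ref{main}), which holds for all states in every dimension. We
close with two remarks.

(i) A canonical state is the Choi state of a channel $\mathcal E$, and
$\eta^m=|\det\mathcal E|$, with $\mathcal E$ viewed as a linear map on matrices.
Two qudit channels can therefore be the marginals of a single channel only if
the numbers $|\det\mathcal E|^{1/m}$ obey Eq.~(\ref{main}). No stronger
condition on the two absolute determinants is possible.

Moreover, Steps 2--4 use only $\sum_{i=1}^m\gamma_i^2\le m$ and its analogue on
$C$. Under this weaker assumption $X$ and $Y$ are contractions, and
Eq.~(\ref{key}) holds with ``$\ge$''. The correlations
$m^{-1}\sum_i\langle\lambda_i\otimes\gamma_i\rangle$ thus obey the same law for
any observables with this normalization, whatever the dimensions of $B$ and $C$.

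(ii) For mixed states $P_{AB}$ is not an entanglement measure. It can be
positive on separable states, and Example~4 shows that it can vanish on strongly
entangled ones. Large values do have a precise meaning. By Eq.~(\ref{ext}), a
state with $\eta_B>(N+d)/[N(d+1)]$ is not $N$-extendible, and hence is
entangled. For each $N$ this threshold is the best possible.

We have not determined the maximum of $\sum_r\eta_r$ for unequal pairs when
$d\ge3$ and $N\ge3$. Theorem~2 places it between $(N+d)/(d+1)$ and $L_N/(d+1)$.
The ratio of these values is at most $(1+\sqrt2)/2$, and it tends to one as
$N/d$ tends to zero or to infinity. Whether Eq.~(\ref{sharp}) holds without any
restriction remains open.

\begin{thebibliography}{99}

\bibitem{Chen} J.-L. Chen, L. Fu, A.A. Ungar and X.-G. Zhao,
Phys. Rev. A {\bf 65}, 044303 (2002).

\bibitem{Wootters} W.K. Wootters, Phys. Rev. Lett. {\bf 80}, 2245 (1998).

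\bibitem{Peled} B.Y. Peled, A. Te'eni, A. Carmi and E. Cohen,
e-print arXiv:2005.12079.

\bibitem{Gour} G. Gour, Phys. Rev. A {\bf 71}, 012318 (2005).

\bibitem{CKW} V. Coffman, J. Kundu and W.K. Wootters,
Phys. Rev. A {\bf 61}, 052306 (2000).

\bibitem{Jevtic} S. Jevtic, M. Pusey, D. Jennings and T. Rudolph,
Phys. Rev. Lett. {\bf 113}, 020402 (2014).

\bibitem{Milne} A. Milne, S. Jevtic, D. Jennings, H. Wiseman and T. Rudolph,
New J. Phys. {\bf 16}, 083017 (2014); corrigendum, {\bf 17}, 019501 (2015).

\bibitem{Cheng} S. Cheng, A. Milne, M.J.W. Hall and H.M. Wiseman,
Phys. Rev. A {\bf 94}, 042105 (2016); e-print arXiv:1606.02390.

\bibitem{An} W.-J. Zhang and J.-H. An, e-print arXiv:2607.00346.

\bibitem{Zhang} C. Zhang {\it et al.}, Phys. Rev. Lett. {\bf 122}, 070402
(2019); e-print arXiv:1809.08011.

\bibitem{Cerf} N.J. Cerf, J. Mod. Opt. {\bf 47}, 187 (2000);
e-print quant-ph/9805024.

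\bibitem{Werner} R.F. Werner, Phys. Rev. A {\bf 58}, 1827 (1998);
M. Keyl and R.F. Werner, J. Math. Phys. {\bf 40}, 3283 (1999).

\bibitem{Kay} A. Kay, D. Kaszlikowski and R. Ramanathan,
Phys. Rev. Lett. {\bf 103}, 050501 (2009).

\bibitem{Vicente} J.I. de Vicente, Quantum Inf. Comput. {\bf 7}, 624 (2007).

\bibitem{Kittaneh} F. Kittaneh, J. Funct. Anal. {\bf 143}, 337 (1997).

\bibitem{TFKW} M. Tomamichel, S. Fehr, J. Kaniewski and S. Wehner,
New J. Phys. {\bf 15}, 103002 (2013).

\bibitem{WH} R.F. Werner and A.S. Holevo, J. Math. Phys. {\bf 43}, 4353 (2002).

\bibitem{NOP} M. Navascu\'es, M. Owari and M.B. Plenio,
Phys. Rev. A {\bf 80}, 052306 (2009).

\end{thebibliography}
\end{document}
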